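# Exponential mixing and its threshold in billiards with magnetic boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the time irreversible Sinai billiard with magnetic boundaries is Bernoulli, with exponential decay of correlations and normal diffusion, whenever its horizon is finite. We verify this condition at the parameters where exponential decay was seen numerically, and for discs of any size in a weak enough field. For a range of field strengths we find the exact disc radius at which exponential decay sets in. It differs from the radius proposed earlier, because of marginally stable orbits that encircle two discs.

*Introduction.-* Billiards are among the few mechanical systems whose statistical behaviour can be derived from the equations of motion. Dispersing billiards are ergodic and mixing [1], and their collision maps have exponentially decaying correlations [2,3]. Billiards also model ballistic electrons in nanostructures, where a magnetic field is the usual way of breaking time reversal. A uniform field, however, bends the trajectories and may create stable islands [4].

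Casati and Prosen [5] avoided this by concentrating the field on a square mesh of lines, with a disc of radius ρ in each square. They argued that Sinai's proof of ergodicity should carry over. For field strengths 0<η<1 they predicted exponential decay when ρ>√2/4 and a power law when ρ<√2/4, and they supported this by simulations.

To our knowledge none of these statements has been proved. The theory of billiards under small forces [6] requires smooth forces and a table whose horizon is already finite, and both conditions fail here. The closest rigorous work is that of De Simoi and Tóth on tables with corners [7]. Magnetic lines add new singularities: a beam collapses at the critical angle and widens without bound at grazing incidence, and the two effects can cancel within one flight.

In this paper we prove exponential mixing and show that the proposed threshold needs correction in both directions. Homogeneity strips, growth estimates and local ergodicity are adapted from the classical theory [1,3,8]. Our count of singularities builds on [7].

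*Billiards with magnetic boundaries.-* The lines x∈ℤ and y∈ℤ are magnetic, and a hard disc of radius 0<ρ<1/2 is centred in each square. The particle has unit speed. An *event* is an arrival at an edge of the mesh. Let u be the velocity component along the edge, positive to the left of the forward normal. For 0<η<1 the rule of [5] is

$$u'=u+\eta\ \text{ if } u+\eta<1,\qquad \text{specular reflection if } u+\eta>1. \tag{1}$$

Every event turns the velocity to the left. We discard trajectories through a vertex or with u+η=1. Time reversal is not a symmetry, but its composition with a mirror reflection is.

Let P be the map from one event to the next, modulo the lattice. It preserves dy du, where y is the position on the edge. Let T be the map from one disc collision to the next. The *horizon is finite* if, for some H, no trajectory has more than H consecutive events without touching a disc.

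For 1−1/√2<η<1/√2, put

$$G(\gamma)=\cos\gamma-(1-\tan\beta)\sin\gamma,\qquad \sin\beta=\cos\gamma-\eta ,$$

$$\rho_c(\eta)=\max\{\sqrt2/4,\ G(\gamma_0)/2\},\qquad \sin\gamma_0=\eta/2. \tag{2}$$

For any 0<η<1, iterate

$$x_0=\eta,\qquad x_{i+1}=\eta-\sqrt{1-x_i^2} \tag{3}$$

until the first x_j≤0. This takes finitely many steps, since x_{i+1}≤x_i−(1−η). Call η *resonant* if x_j=0. Each x_i increases with η and tends to 1 as η→1. Hence there is one resonance for each j≥1, and they increase to 1. The first two are 1/√2 and 2/√5.

We prove three statements.

**(A)** *Let 0<η<1 and let the horizon be finite. Then P and T are Bernoulli. For Hölder functions f,g of position and velocity,*

$$|\langle f\,(g\circ P^n)\rangle-\langle f\rangle\langle g\rangle|\le C\|f\|\,\|g\|\,e^{-\kappa n}, \tag{4}$$

*where C and κ>0 depend on η, ρ and the Hölder exponent. The same holds for T. The displacement after n collisions, divided by √n, converges in law to a nondegenerate isotropic Gaussian.*

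**(B)** *The horizon is finite in each of the following cases:*

1. *ρ is arbitrary and η>0 is small enough;*
2. *ρ>√2/4 and 0<η≤1/8;*
3. *1−1/√2<η<1/√2 and ρ>ρ_c(η);*
4. *η is not resonant and ρ is close enough to 1/2.*

**(C)** *Suppose that 1/2≤η<1/√2 and ρ<ρ_c(η), or that η is resonant and ρ is arbitrary. Then there is a band of marginally stable periodic orbits, and some Lipschitz observables have correlations under P that are not O(n⁻³).*

Thus ρ_c is the exact threshold for 1/2≤η<1/√2. Since ρ_c((√5−1)/2)≈0.376, both exponential cases computed in [5], namely ρ=0.4 with η=0.1 and η=(√5−1)/2, are covered. Since ρ_c(1/2)≈0.425, the decay at ρ=0.4, η=1/2 is not exponential.

We first prove (A). The constants C, c>0 and λ<1 depend only on η and ρ and may change from line to line.

*Orbit stability.-* A collision is a point (ϑ,φ) of a cylinder M. Here ϑ is the polar angle on the disc and φ∈(−π/2,π/2) is the angle of reflection. The invariant probability is μ∝cos φ dϑ dφ. The outgoing direction is ψ=ϑ+φ and the impact parameter is p=−ρ sin φ. Primes refer to the next collision, where the incoming direction is ψ′=ϑ′+π−φ′.

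A *flight* between collisions consists of at least two straight *legs*. Let w and ω be the transverse displacement and the rotation of a neighbouring trajectory.

- A leg of length τ adds τω to w.
- A reflection at an edge changes both signs.
- A transmission gives (kw, ω/k), with k²=(1−u′²)/(1−u²).

So wω never decreases during a flight.

Let a_j be the product of the factors k before leg j, and a the product of all of them. Prolong the first and last legs to the points nearest the disc centres, and let τ_j be the resulting lengths. Then

$$dp'=\pm(a\,dp+b\,d\psi),\qquad d\psi'=\pm\frac{d\psi}{a},\qquad b=a\sum_j\frac{\tau_j}{a_j^2}. \tag{5}$$

The first length is at least ρ cos φ+1/2−ρ, and similarly for the last. Hence b≥(1/2−ρ)(a+1/a). Also, α=ρa cos φ/b and α′=ρ cos φ′/(ab) satisfy α+α′≤2ρ. In the coordinates (ϑ,φ),

$$DT=\mp\frac{b}{\rho\cos\varphi'}\begin{pmatrix}1-\alpha'&1-\alpha-\alpha'\\ 1&1-\alpha\end{pmatrix}. \tag{6}$$

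The entries of the last matrix lie in [1−2ρ,1].

Call a vector *unstable* if dϑ dφ≥0 and *stable* if dϑ dφ≤0. The image of an unstable vector has slope in [1,(1−2ρ)⁻¹]. As in Wojtkowski's criterion [9], the form Q=cos φ dϑ dφ grows on unstable vectors by a factor at least Λ²=3−4ρ>1. Since also Q(DTξ)≥c|ξ|², we get

$$|DT^n\xi|\ge c\Lambda^n|\xi|\qquad\text{for unstable }\xi. \tag{7}$$

The mirror symmetry gives the corresponding statements for T⁻¹ and stable vectors.

*Grazing trajectories.-* The *itinerary* of a flight records the edges met, the outcome of each event and the side on which each disc is passed. There are finitely many itineraries. For each one, all directions depend on ψ alone and

$$p'=A(\psi)\,p+B(\psi),\qquad |A|=a.$$

The coefficients are algebraic in cos ψ, and the conditions defining the itinerary are affine in p.

Cutting at finitely many directions, we therefore divide M into finitely many *domains* {ψ∈J, φ₋(ψ)<φ<φ₊(ψ)}, each with one itinerary. We arrange that every direction varies by less than one radian over J, and that events can become grazing only at one end of J.

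Let ψ approach that end. Across an event, the deviation of the direction from its limit normally changes by an analytic, nonvanishing factor. There are two exceptions, which exclude each other because 0<η<1:

- At a transmission with *grazing incidence*, u→−1, the deviation is squared, up to such a factor.
- At a *critical* transmission, u′→1, the inverse relation holds.

Let t>0 be the deviation on a leg where its order of magnitude is largest. Working outward from this leg, we see that all directions are analytic in t at 0. Their deviations have orders t^{q_j}, with q_j∈{1,2,4,…}. Write q and q′ for the exponents of the first and last legs. Then a_j≍t^{q−q_j}, and we claim that

$$b\asymp t^{2-q-q'}. \tag{8}$$

By (5), b≍Σ τ_j t^{2q_j−q−q′}. So it suffices to bound from below the total length of the legs with q_j=1. This is clear if the first or last leg is among them.

Otherwise a maximal run of such legs begins with a critical transmission and ends with a grazing incidence. Suppose that the run is short. Its first leg runs almost along an edge, with that edge on its left, so it cuts a corner counterclockwise. Such a leg arrives with u<0 and is transmitted. The next leg, being short, again goes counterclockwise around the same vertex. The run thus contains no reflection, and its directions are increasing functions of one another. But its first direction deviates clockwise from the limit and its last deviates counterclockwise. This contradiction proves (8).

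The functions A and B are meromorphic in t, and there are two cases.

- If q=q′=1, then A is analytic and nonzero at 0. Since B is bounded, it is analytic too. The map (ψ,p)↦(ψ′,p′) extends analytically, even if intermediate events are grazing.
- Otherwise we call the domain *singular*, and b≥c/t. If q≥2, then t^{q+q′−2}b is affine in p with slope O(t^{q−2}). Both its coefficients are bounded, hence analytic in t. If q=1<q′, the same holds with p′ in place of p, by time reversal.

In all cases log a and log b are multiples of log t plus Lipschitz functions of (t,p,p′). The multiples vanish in nonsingular domains.

Cut M into strips along the lines |φ|=π/2−l⁻², l≥1. A *cell* is obtained from a domain by fixing the strips of φ and φ′ and, in a singular domain, an interval (m+1)⁻²<t<m⁻². Let l denote the index of the strip of φ′, and put m=1 in nonsingular domains. By (6) and (8), unstable vectors in a cell expand by at least cl²m².

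Take x,y in one cell and put d=d(x,y)+d(Tx,Ty). In a singular domain,

|Δt|/t ≤ C min(t^{1/2}, d t^{−q}) ≤ C d^{1/(2q+1)}.

In the same way |Δ log cos φ′|≤Cd^{1/3}. Hence, for some s>0, every entry of (6) satisfies

$$\big|\Delta\log|DT_{ij}|\big|\le C d^{\,s}. \tag{9}$$

*Growth of unstable curves.-* Domains and cells are *order convex*: if they contain two points differing by an unstable vector, they contain the rectangle spanned by those points.

To see this, note that a boundary φ_± other than ±π/2 consists of trajectories through a vertex or tangent to a disc. Along it w vanishes somewhere in the flight. At departure, therefore, wω=ρ cos φ dϑ dψ<0, which gives dφ_±/dψ>1. On increasing curves 0≤dφ/dψ≤1, so φ−φ_±(ψ) is monotone there. So are ψ, φ, φ′ and t, and order convexity follows. Images of cells have the same property for stable vectors. Cells and their images have width less than π in ϑ, so differences of their points are unambiguous.

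An *n-cylinder* is a set of points visiting n prescribed cells. For x,y in one n-cylinder, put d_i=d(Tⁱx,Tⁱy). The difference at time i is either unstable or stable. By order convexity the joining segment stays in the prescribed cells, forward or backward in time respectively. Thus (7) gives

$$d_i\le C\Lambda^{-\min(i,n-i)}. \tag{10}$$

Follow vectors at x and y with slopes in [1,(1−2ρ)⁻¹]. Let e_i be the difference of their logarithmic slopes and J_n their expansion factors. Positive matrices with comparable entries contract logarithmic slopes uniformly. By (9),

$$e_{i+1}\le\lambda e_i+C(d_i+d_{i+1})^s,\qquad \Big|\log\frac{J_n(x)}{J_n(y)}\Big|\le Ce_0+C\sum_{i\le n}d_i^{\,s}. \tag{11}$$

A *u-curve* is a straight segment in one strip with slope in that range, or the nth image of its intersection with an n-cylinder. It carries the probability ν_W obtained by transporting cos φ times arclength. By (11), its slope and the logarithm of its density are uniformly Hölder.

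Let Λ_i be the least expansion of T^N on the ith piece into which the N-cylinders cut a u-curve W. For N=1 we have ΣΛ_i⁻¹≤CΣl⁻²m⁻²≤C. The key estimate is

$$\limsup_{\delta\to0}\ \sup_{|W|<\delta}\ \sum_i\Lambda_i^{-1}\le CN\Lambda^{-N}. \tag{12}$$

To prove it, fix k. Cylinders involving a cell with l>k or m>k contribute at most NC^N/k.

On the other cells of a domain, p′ and t are uniformly continuous. So a short enough W meets at most K such cells and has short images, with K independent of k. From the second step on, only finitely many cells occur. On each of them T extends to an analytic diffeomorphism near the closure, and any point lies in at most K of these closures. By compactness and (7), it suffices to show that a point z lies in the closure of at most CN such cylinders, with C independent of k.

Let x_i→z within a cell D, with (x_i−z)/|x_i−z|→ξ. Let L be the derivative at z of the extension of T from D. We claim that z and the quadrant of ξ determine D in either of two cases:

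- (a) ξ is strictly unstable;
- (b) Lξ is strictly stable.

In case (a), any two such sequences interlace, and order convexity applies.

In case (b), ξ is strictly stable too. Follow the variation with initial value ξ along the flight of x_i. At arrival wω≤−c′<0 for large i, so this holds throughout the flight. Suppose inductively that the events before leg j are determined and are not grazing in the limit. The line of leg j then depends smoothly on x near z. It deviates from its limit by |x_i−z|(w+o(1)) in position and by |x_i−z|(ω+o(1)) in direction. The signs of w and ω are opposite and are fixed by the quadrant of ξ.

The whole leg therefore lies strictly on a prescribed side of the limit line, and is rotated in a prescribed sense. In particular it cannot end on an edge contained in that line, so its incidence is not grazing. The side decides whether it meets the disc and which edge it reaches, even at a tangency or a vertex. The sense of rotation decides whether it is transmitted. A transmission that is critical in the limit would force q≥2, which is impossible because cells of singular domains stay away from t=0. This completes the induction. Finally, the signs of dψ, dφ and dφ′ decide the remaining cuts, proving (b).

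Now follow ξ through a cylinder, and let n be the first time at which it is not strictly stable. By (b), the initial quadrant determines the cells before time n−1. There are at most K² choices at times n−1 and n. At time n+1 the vector is strictly unstable, and by (a) its quadrant determines all later cells. So there are at most 4K²(N+2) cylinders. Letting k→∞ proves (12).

To treat T and P together, let h be either the constant 1 or the number of events in a flight. On the tower {(x,j): 0≤j<h(T⁻¹x)} define

$$F(x,j)=(x,j-1)\ \ (j\ge1),\qquad F(x,0)=(Tx,\,h(x)-1).$$

Let μ̂ be the invariant probability proportional to μ on each level. In the first case F=T. In the second F is isomorphic to P: the point (x,j) is the event followed by j more events before the collision x. The *symbol* of a point is its cell if j=0, and its level otherwise.

A *family* is a finite measure ν=∫ν_W dϖ(W) carried by u-curves in the levels. Write |ν| for its mass and put Z(ν)=∫|W|⁻¹dϖ. Then |ν|≤CZ(ν). Foliating the strips by segments of slope one shows that μ is a family with Z≤CΣl⁻²<∞. The upper levels are parts of Tμ, so μ̂ is a family too.

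Bounded distortion gives Z(F^Nν_W)≤C|W|⁻¹ΣΛ_i⁻¹. In N steps of F there are at least N/H−1 collisions. Summing (12) over their number, we can fix N so that Z(F^Nν)≤Z(ν)/2+C|ν|. Iterating,

$$Z(F^n\nu)\le C\lambda^nZ(\nu)+C|\nu|. \tag{13}$$

*Ergodicity.-* Let a cell or domain cut an arc from a u-curve. By order convexity it contains the ε-ball around every point farther than Cε from the ends of that arc. There are finitely many domains, and the arcs cut by cells have lengths at most Cl⁻²m⁻². Therefore

$$\nu\{B(x,\epsilon)\not\subset\text{a domain}\}\le C\epsilon Z(\nu),\qquad \nu\{B(x,\epsilon)\not\subset\text{a cell}\}\le C\epsilon^{1/4}Z(\nu). \tag{14}$$

Suppose that each ball B(Tⁿx,CεΛ⁻ⁿ), n≥0, lies in a domain. Pull back the direction (1,−1) by Tⁿ and integrate it from x for a length ε each way. By (7) the first n images of this curve stay in the balls. Letting n→∞ gives a *stable curve* of size ε through x. If the balls lie in cells, all points of this curve are *partners*, meaning that they visit the same cells at all future times. Unstable curves are obtained by time reversal.

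Let χ have modulus one and be constant on each domain. We show that

$$g\in L^2,\quad g\circ T=\chi g\quad\Longrightarrow\quad g\text{ is constant}. \tag{15}$$

Put Uf=χ⁻¹ f∘T. It suffices to consider the projection g of a uniformly continuous f onto the fixed space of U. Along a subsequence, g is almost everywhere the limit of the averages of Uⁿf, and also of U⁻ⁿf. So one version of g is constant on stable curves and another on unstable curves.

We use the Katok–Strelcyn theorem [10]. For a piecewise smooth map with nonzero Lyapunov exponents and a smooth invariant measure, it gives absolute continuity of the stable and unstable laminations under two conditions. The ε-neighbourhood of the singular set must have measure bounded by a power of ε. The first two derivatives of the map and its inverse must be bounded by a negative power of the distance to that set. Both hold by Łojasiewicz's inequality, since T is semialgebraic. Hopf's argument now shows that, for almost every unstable curve, g is almost everywhere constant on the union of the stable curves meeting it.

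Let z be a point whose forward orbit avoids the domain boundaries. Fix N and a small neighbourhood of z on which T^N is smooth. Stable curves there make an angle at most Cλ^N with a fixed stable direction v. Consider small parallelograms R with sides δ along (1,1) and Lδ along v.

Apply (13) and the first bound in (14), backward in time, to segments parallel to v. On each segment, the points without an unstable curve of size Cδ have length at most C′δ. For L large, independently of N, a positive measure set of points of R thus has unstable curves crossing the doubled parallelogram. Choose a typical one.

Next apply the same bounds forward, to segments parallel to (1,1). Only times n≥N contribute. So all points of R except a fraction CLΛ^{−N} have stable curves of size 3Lδ. These drift sideways by at most CLλ^Nδ. For large N they meet the chosen unstable curve, and g equals one constant on nine tenths of R.

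Parallelograms that overlap by more than half have the same constant. Chaining translations and dilations, and using Lebesgue's density theorem, we find that g is constant near z.

The same holds if the backward orbit of z is regular. The points for which both fail lie in the intersection of countably many decreasing curves with countably many increasing ones. This set is countable, so its complement in M is connected. This proves (15).

A trajectory aimed from a disc centre with u=−η/2 reaches the neighbouring centre after one transmission. Hence h=1 on an open set. An eigenfunction of F with eigenvalue ζ restricts to a solution of (15) with χ=ζ^h. So ζ=1 and the eigenfunction is constant: F is ergodic and weakly mixing.

*Decay of correlations.-* We first show that the map sending a point x of one u-curve to its partner x′ on another is absolutely continuous, with Jacobian lim J_n(x)/J_n(x′).

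By (13), (14) and the Borel–Cantelli lemma, almost every orbit approaches the cell boundaries only subexponentially. This property passes to partners. For such an x and large n, an arc of length Λ^{−n/2} centred at Tⁿx has not been cut. The partners of its points lie within CΛ⁻ⁿ of it, on an almost parallel arc of asymptotically equal length. Pulling back with (11) gives the stated ratio of lengths. Vitali's covering theorem, applied in both directions, proves the assertion.

Let 𝒫_k be the partition of the tower by the first k symbols. Let ‖·‖ denote total variation on the σ-algebra ℱ generated by all future symbols. This norm does not increase under F. We claim that there are probabilities m_E on the sets E∈𝒫_{2k} such that every family satisfies

$$\sum_{E}\big\|\nu|_E-\nu(E)\,m_E\big\|\le C\lambda^kZ(\nu). \tag{16}$$

By (10), F^kE has diameter at most ε=CΛ^{−k/H}. Consider the curves V=F^k(W∩E′) that meet F^kE, where W is a u-curve and E′∈𝒫_k contains E. Call a point of V *bad* if it lies within Cε of an end of V or has no curve of partners of size Cε. Let σ(V) be the fraction of bad points in V∩F^kE.

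Take two such curves with σ<1. Every good point of either has a partner on the other. By (10) and (11), the Jacobian of this correspondence is 1+O(λ^k). So their normalised lengths on F^kE differ in norm by at most C(λ^k+σ(V)+σ(V′)). This bound is trivial if either σ equals 1.

Choose a curve whose σ is within λ^k of the infimum, and pull back its normalised length to define m_E. Densities vary by a factor 1+O(λ^k) on V∩F^kE. By (13) and (14), the bad points have F^kν-measure at most Cλ^kZ(ν). Summing over E proves (16).

Define

$$D_n=\sup_{Z(\nu)=1}\big\|F^n\nu-|\nu|\hat\mu\big\|\le C.$$

We show that inf D_n=0. By (13) and the bound on arc lengths, finitely many E carry all but a uniformly small part of each such ν. So (16) shows that these families form a totally bounded set. Each of them is absolutely continuous with respect to μ̂ on ℱ, as one sees by sliding along partners onto parallel segments and using Fubini's theorem. By weak mixing, there is a time at which the members of a finite net give almost the equilibrium mass to each of finitely many E. Applying (16) once more shows that D_n is small at that time.

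We now improve smallness to exponential decay, by a variant of the coupling method [8]. Fix such a time n₀ and take Z(ν)=1. The family ν*=F^{n₀}ν+|ν|μ̂ has Z(ν*)≤C. On ℱ we can write

$$F^{n_0}\nu-|\nu|\hat\mu=\phi\,\nu^*,\qquad |\phi|\le1,\qquad \int|\phi|\,d\nu^*\le D_{n_0}.$$

Let φ_k be the conditional expectation of $\phi$ on 𝒫_{2k} with respect to ν*, so that φ₀=0. Applying (16) to F^{n₀}ν, μ̂ and ν* gives ∫|$\phi$−φ_k|dν*≤Cλ^k.

Each increment Δ_k=φ_k−φ_{k−1} has mean zero, modulus at most 2, and L¹ norm at most C min(D_{n₀},λ^k). The measures F^{2k}(Δ_k^±ν*) are families of equal mass with Z≤C, because the weights are constant on each curve. After k+ℓ further steps, (13) bounds the sum of their values of Z by

$$\epsilon_k=C\big(\lambda^{k+\ell}+\min(D_{n_0},\lambda^k)\big).$$

With the convention D_n=1 for n<0, it follows that

$$D_{n+n_0}\le\sum_{k\ge1}\epsilon_k\,D_{n-3k-\ell}\qquad(n\ge0). \tag{17}$$

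Choose n₀ and ℓ so that Σε_k<1/2. Then choose κ>0 so that Σε_k e^{κ(n₀+3k+ℓ)}≤1. Induction gives D_n≤Ce^{−κn}. In particular, for every k,

$$\sum_{E\in\mathcal P_k}\big\|F^{k+n}(\hat\mu|_E)-\hat\mu(E)\hat\mu\big\|\le D_n\,Z(F^k\hat\mu)\le Ce^{-\kappa n}. \tag{18}$$

This is the weak Bernoulli property with an exponential rate. The symbols generate, by (10). Weak Bernoulli finite partitions give Bernoulli factors, and increasing limits of Bernoulli factors are Bernoulli [11]. Hence F is Bernoulli.

The position and velocity at an event are semialgebraic functions on the tower. Their derivatives are bounded by a negative power of the distance to the boundaries of the image domains. By (10), a Hölder observable is therefore exponentially close in L¹ to a bounded function of the symbols at times −k,…,k. Taking k=⌊n/4⌋ in (18) proves (4).

The lattice jump between successive discs is a bounded function of the symbol, with zero mean. Bounded stationary sequences with summable mixing coefficients obey the central limit theorem [12]. The fourfold symmetry makes the covariance scalar. If it vanished, the horizontal jump would equal Φ∘T−Φ for some Φ∈L². Applying (15) to e^{iτΦ} for all real τ would make this jump zero almost everywhere. The flight between neighbouring centres found above rules this out. This completes the proof of (A).

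*Closing the horizon.-* We now prove (B). Suppose first that η≤1/8. A reflection then carries the direction across an axis but never across a diagonal, and it cannot follow another reflection. Each transmission turns the velocity by at least η. So a disc-free trajectory makes a full turn within O(1/η) events.

*Case 1.* Fix a direction of irrational slope. For some L, every segment of length L in that direction passes within ρ/2 of a disc centre. For small η, a disc-free trajectory comes within O(η) of this direction. Over the next length L it departs from such a segment by O(L²η), and so it hits a disc.

In the other cases put r=2ρ>1/√2, and define e∈(0,0.26) by √(1−e²)−e=r. A *chord* crosses a square without touching the disc. It has type L or R according as the disc is on its left or right. Let x and u be its leftward velocity components at the edges where it starts and ends.

Measure y∈(−1/2,1/2) leftward from the midpoint of an edge. Twice the signed distance from the chord to the centre is −x−2y√(1−x²) at the start and u−2y√(1−u²) at the end. It exceeds r for type L and is below −r for type R. This gives four rules.

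- An R chord has x>−e and u<e. An L chord has x<e and u>−e.
- A *through* chord, joining opposite edges, has u=x and hence |x|<e. A *corner* chord has x>0 and u=−√(1−x²) for type R, and x<0 and u=√(1−x²) for type L.
- A transmission from L to R needs u+η>r. One from R to L needs u<−r.
- If e<1−η, a reflection joins two L chords and needs u>r. Two reflections in a row are then impossible.

In a long disc-free trajectory we may ignore a few chords at each end.

*Case 2.* The direction crosses a diagonal at some transmission. One of the two adjacent chords then has both velocity components between 0.63 and 0.77 in modulus.

No R chord can have 0.4≤x≤0.9. Indeed e+η<0.39, so both its neighbours would be L chords. This would require both x>r and √(1−x²)>r.

An L chord with −0.77≤x≤−0.63 cannot follow a reflection or another L chord. It therefore follows an R corner chord with u=x−η. That chord starts with a value between 0.44 and 0.78, which we have just excluded.

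*Case 3.* Here r>G(γ₀)>√(1−η²/4)−η/2, so e<η/2. Also e<1−η. No transmission can then join two L chords, so a run of L chords has at most two members.

Call such a run a *detour* if it lies between two R chords. It is entered with u=−cos γ<−r, so its first chord has x=−sin β, where sin β=cos γ−η∈(0,1/√2). If that chord were a through chord, neither an L nor an R chord could follow it. So it is a corner chord, and it is reflected because cos β>1−η. The second chord then leaves by a transmission with u′=cos γ.

The entry and exit positions satisfy y₁+y₂=tan β−1. The two adjacent R chords require cos γ+2y_i sin γ>r for i=1,2. Averaging gives G(γ)>r. Since G decreases, we obtain sin γ<η/2. Consequently:

- the chord before a detour starts with x=sin γ<η/2;
- the second chord after a detour has type R and starts with x=η−sin γ∈(η/2,η).

Let ℓ be the distance from the start of an R chord to the left end of its edge. A through chord changes ℓ by −x/√(1−x²). A corner chord multiplies it by √(1−x²)/x. Put g=√(1−η²)−η>0.

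An R chord with η/2<x≤η is a corner chord and cannot precede a detour. Its successor is therefore an R chord with −e<x≤−g, which is a through chord. The next one again has η/2<x≤η. Each such cycle increases ℓ by at least g. As ℓ<1, the number of cycles is bounded. Every detour leads into this cycle, and so does every R chord with x≤0.

There remain runs of R chords that all have x>0. In such a run a corner chord needs x>√(1−η²), and its successor has x<η, so it is a through chord. Each through chord is followed by a corner chord, which forces x>g. Now each cycle decreases ℓ by at least g, and the number of cycles is again bounded.

*Case 4.* Let r→1, so that e→0. As in Case 3, runs of L chords have at most two members. An R through chord ends with u=o(1), and so does an R chord that follows an L chord. The next chords must then be R chords starting with x₀+o(1),…,x_j+o(1), where the x_i are given by (3). Since η is not resonant, x_j<0, and the last of these violates x>−e.

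The only other possibility is a run of R corner chords followed by an L run. In the former, x decreases by at least 1−η at each step, so its length is bounded. This proves (B).

*Marginally stable orbits.-* Let 1/2≤η<1/√2 and ρ<ρ_c. If ρ<√2/4, the diamond through the edge midpoints, noted in [5], avoids the disc. All four of its events are reflections, because η+1/√2>1.

Otherwise 2ρ<G(γ₀). Let β₀ correspond to γ₀ in (2), and take the path through

$$\big(\tfrac12,\,0\big),\qquad \big(1,\,\tfrac12\tan\beta_0\big),\qquad \big(1+(1-\tfrac12\tan\beta_0)\tan\gamma_0,\,1\big).$$

Its mirror images in the lines x=1/2 and y=1 complete it to an octagon around two discs. The relations

$$\cos\beta_0+\eta>1,\qquad \sin\beta_0+\eta=\cos\gamma_0,\qquad -\sin\gamma_0+\eta=\sin\gamma_0$$

show that the octagon obeys (1).

Its chords pass at distances (cos β₀)/2 and G(γ₀)/2 from the centres. At η=1/2 we have G(γ₀)<0.86<cos β₀. As η grows, G(γ₀) falls and cos β₀ rises. So the octagon avoids all discs. It has two reflections, and the factors k of mirror-image transmissions cancel. Nearby parallel trajectories are therefore periodic too, as they are for the diamond.

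Now let η be resonant. Start parallel to an edge, at a small distance ℓ on its right. By (3), the trajectory cuts j corners around the next vertex and leaves parallel to an edge, again on its right. The sequence η−x_{j−i} also solves (3), so √(1−x_i²)=x_{j−1−i}. The product of the factors √(1−x_i²)/x_i is thus 1, and ℓ is restored. For small ℓ these orbits avoid discs of any radius ρ<1/2. They form a band of periodic orbits of P.

In each case, measure u from its value on the band. The return map fixes a segment of the line u=0, preserves area, and transforms u independently of y. It therefore has the form

u↦u+O(u²), y↦y+O(u).

Points near the middle of the band with |u|<c/n stay close to it for n steps.

Take a bump f_n≥0 on this set, with mean at least c/n and Lipschitz norm O(n). Take a fixed bump g≥0 away from the band. Then ⟨f_n (g∘Pⁿ)⟩=0, so the correlation has modulus at least c/n. By the uniform boundedness principle, some fixed Lipschitz f has a correlation with g that is not O(n⁻³). This proves (C).

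*Conclusion.-* Under a finite horizon, the Sinai billiard with magnetic boundaries is Bernoulli, mixes exponentially and diffuses normally. A weak field closes the horizon for discs of any size. For 1/2≤η<1/√2, exponential decay sets in exactly at the radius (2). At the resonances it fails for every radius.

We have not proved ergodicity for infinite horizon, the 1/n law observed in [5], or a mixing rate in continuous time. The threshold for the remaining field strengths, and the behaviour at ρ=ρ_c itself, also remain open.
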